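\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\title{Hyperk\"ahler varieties with a $\mathbb P$-functor \\ from a K3 surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand \A {\mathcal A}
\newcommand \C {\mathbb C}
\newcommand \I {\mathcal I}
\renewcommand \O {\mathcal O}
\renewcommand \P {\mathbb P}
\newcommand \Q {\mathbb Q}
\newcommand \Z {\mathbb Z}
\newcommand \q {\mathfrak q}
\newcommand \so {\mathfrak{so}}
\newcommand \ssl {\mathfrak{sl}}
\newcommand \tH {\widetilde H}
\newcommand \HH {H\!H}
\newcommand \pt {\mathrm{pt}}
\DeclareMathOperator \id {id}
\DeclareMathOperator \Ext {Ext}
\DeclareMathOperator \SO {SO}
\DeclareMathOperator \Br {Br}
\DeclareMathOperator \ch {ch}
\DeclareMathOperator \td {td}
\DeclareMathOperator \pr {pr}
\DeclareMathOperator \Sym {Sym}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
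\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
Addington conjectured that the universal sheaf on a moduli space of sheaves on a K3 surface induces a $\P$-functor. We prove a converse: a hyperk\"ahler variety of K3$^{[n]}$ type that receives a $\P$-functor from a K3 surface $S$ is a moduli space of stable twisted objects on a Fourier--Mukai partner of $S$, and the order of the twist divides $n$.

The main step is to show that, up to the Looijenga--Lunts--Verbitsky group, all such functors act on cohomology in the same way, namely like Nakajima's operator $\q_n$.
\end{abstract}

\section*{Introduction}

We start from a theorem of Addington \cite[Thm.~2]{add}. Let $S$ be a projective K3 surface, let $F_0\colon D^b(S) \to D^b(S^{[n]})$ be the Fourier--Mukai functor whose kernel is the universal ideal sheaf, and let $R_0$ be its right adjoint. Then the monad $R_0F_0$ looks like the cohomology ring of $\P^{n-1}$. He called functors with this property $\P^{n-1}$-functors, showed that each one gives an autoequivalence of its target, and conjectured that $S^{[n]}$ can be replaced by any fine moduli space of stable sheaves on $S$. For work on the conjecture see \cite{mm,adm}.

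Universal sheaves are not the only source of $\P$-functors on K3 surfaces. Krug \cite{krug} found one supported on the small diagonal of $S^n$, Krug and Sosna \cite{ks} found another by truncating $F_0$, and there are those that come from $\P^{n-1}$-bundles over $S$. Any of these can be composed with an arbitrary equivalence, after which there is no family of stable objects in sight. So it is not clear that a variety which carries one of these symmetries should be a moduli space at all. We show that in K3$^{[n]}$ type it must be.

\begin{thm} \label{converse}
Let $S$ be a projective K3 surface and $X$ a projective hyperk\"ahler variety of K3$^{[n]}$ type, $n \ge 2$. Suppose that there is a $\P^{n-1}$-functor $D^b(S) \to D^b(X)$. Then there are a Fourier--Mukai partner $S'$ of $S$ and a class $\eta \in \Br(S')$ with $n\eta = 0$ such that $X$ is a moduli space of Bridgeland-stable objects in $D^b(S',\eta)$.
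\end{thm}

The Brauer class has to be allowed. Already for $n=2$ there are 4-folds containing a $\P^1$-bundle over $S$ whose transcendental lattice has index 2 in that of $S$; see \cite{vgk}.

Theorem \ref{converse} comes from a uniqueness theorem, which applies equally well to Kuznetsov's K3 category. It is phrased in terms of the extended Mukai space $\tH$ of $X$, of dimension 25, and Beckmann's lattice $\Lambda \subset \tH$. We recall these in \S\ref{llv} and \S\ref{integral}. The group $\SO(\tH_\C)$ acts on $H^*(X,\C)$.

\begin{thm} \label{uniqueness}
Let $X$ be as above, let $\A$ be the derived category of a projective K3 surface or the Kuznetsov component of a smooth cubic 4-fold, and let $L_\A$ be its Mukai lattice. Let $F\colon \A \to D^b(X)$ be a $\P^{n-1}$-functor.
\begin{enumerate}
\renewcommand \labelenumi {(\alph{enumi})}
\item Identify the cohomology of $X$ with that of a Hilbert scheme $S_0^{[n]}$ by parallel transport. Then the maps induced on cohomology satisfy
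\[ F^h = g \circ F_0^h \circ g' \]
for some $g \in \SO(\tH_\C)$ and some isometry $g'\colon L_\A \otimes \C \to H^*(S_0,\C)$.
\item There are a divisor $d$ of $n$, a primitive Hodge class $r \in \Lambda^\vee$ with
\[ r^2 = -\frac{d^2}{2n-2}, \]
and a Hodge isometric embedding $r^\perp \cap \Lambda \hookrightarrow L_\A$ with cokernel $\Z/d$. In particular the transcendental lattice $T(X)$ is the kernel of a homomorphism $T(\A) \to \Z/n$.
\end{enumerate}
\end{thm}

In \S\ref{class} we attach to $F$ a line in $\tH$, and translate the definition of a $\P$-functor into a statement about an ideal in the ring $H^*(X,\C)$. This follows the treatment of atomic objects by Markman \cite{mar_modular} and Beckmann \cite{beck_atomic}, which rests on work of Taelman \cite{tael}; see \cite{bms} for a survey. In \S\ref{hilb_calc} we classify such ideals. Up to $\SO(H^2)$ there is only one, and it is generated by the locus of subschemes supported at a single point. Addington suggested that his functor belongs to $S^{[n]}$ as a moduli space rather than to the theory of Nakajima and Grojnowski; it turns out that on cohomology the two descriptions are conjugate. In \S\ref{lattice_calc} we use the integrality of $F$ on topological K-theory to finish both proofs.

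The nearest precedent for \S\ref{hilb_calc} is the determination of the class of a Lagrangian $\P^n$, begun by Hassett and Tschinkel \cite{ht} and continued by Bakker \cite{bakker} and Oberdieck \cite{ob_planes} among others. There one has a subvariety to work with. Here the kernel of $F$ may be any complex, and the argument is algebraic throughout.

Three things are not proved. We classify the maps $F^h$, not the kernels. We have $d = n$ for $F_0$, and we do not know whether proper divisors of $n$ occur. And we assume that $X$ has K3$^{[n]}$ type; for other types we show only that $b_2(X) \le 23$, which rules out O'Grady's 10-folds.

\paragraph{Conventions.} We work over $\C$. All functors and natural transformations are given by Fourier--Mukai kernels and maps between them. We write $v(E) = \ch(E)\sqrt{\td}$ for the Mukai vector, $\chi$ for the Euler pairing, which is symmetric on all our categories, and $(\ ,\ )$ for the Mukai and Beauville--Bogomolov forms. The lattice $L_\A$ is the topological K-theory of $\A$ with the form $-\chi$. It is even and unimodular of signature $(4,20)$, and $L_\A \otimes \C = \HH_*(\A)$; see \cite{at} for the Kuznetsov component.

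\section{The class of a \texorpdfstring{$\P$}{P}-functor} \label{class}

\subsection{Definition}

Let $F\colon \A \to D^b(X)$ have right adjoint $R$. By a $\P^{n-1}$-functor we mean one in the sense of \cite[Def.~3.1]{add} with $H = [-2]$. Thus
\[ RF \cong \id \oplus [-2] \oplus \dotsb \oplus [-2n+2], \]
and multiplication by the second summand carries each summand but the last isomorphically to the next, modulo the earlier ones. We need only two consequences.

First, $R^h F^h = n$. So $F^h$ is injective and multiplies the Euler pairing by $n$. We write
\[ W = F^h(L_\A \otimes \C) \subset H^*(X,\C). \]
It is a rational sub-Hodge structure of dimension 24, on which $\chi$ is non-degenerate and the Hodge grading by $q-p$ is non-trivial.

Second, let $h \in \Ext^2(F,F) = \Ext^2(\id,RF)$ be the inclusion of the second summand. Then
\begin{equation} \label{basis}
\Ext^*(F,F) = \bigoplus_{i=0}^{n-1} \HH^*(\A)\, h^i.
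\end{equation}
Both $\HH^*(\A)$ and $\HH^*(X)$ map to the center of this algebra; we write $x_F$ for the image of $x \in \HH^*(X)$.

Relations in $\Ext^*(F,F)$ give relations on cohomology. Indeed, a class in $\HH_*(\A)$ is a graded map $a\colon S_\A^{-1} \to \id$, where $S_\A$ is the Serre functor, and its image in $\HH_*(X)$ is the composition
\[ S_X^{-1} \to F S_\A^{-1} R \xrightarrow{FaR} FR \to \id; \]
see \cite{cw}. Inserting an element of $\Ext^*(F,F)$ into this composition, we see that
\begin{equation} \label{transfer}
x_F = \sum_i (y_i)_F\, z_i \quad \Longrightarrow \quad x \cdot F^h(a) = \sum_i y_i \cdot F^h(z_i \cdot a)
\end{equation}
for $x, y_i \in \HH^*(X)$ and $z_i \in \HH^*(\A)$. Here and below $\HH_*(X)$ is identified with $H^*(X,\C)$ by the Hochschild--Kostant--Rosenberg map twisted by $\sqrt{\td}$. This identification is compatible with Fourier--Mukai functors \cite{ms}, and under it $\HH^*(X)$ acts as $\bigoplus H^q(\wedge^p T_X)$ does by contraction \cite{crv}.

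\subsection{The extended Mukai space} \label{llv}

Let
\[ \tH = \Q\alpha \oplus H^2(X,\Q) \oplus \Q\beta, \]
where $\alpha$ and $\beta$ are isotropic, orthogonal to $H^2$, of Hodge type $(1,1)$, and $(\alpha,\beta) = -1$. We use the following facts from Looijenga--Lunts \cite{ll} and Verbitsky \cite{verb}; see also \cite{tael}.

The Lie algebra $\so(\tH) = \wedge^2 \tH$ acts on $H^*(X,\Q)$ and preserves $\chi$. Cup product with $x \in H^2$ is the element that sends
\[ \alpha \mapsto x, \qquad y \mapsto (x,y)\beta \quad (y \in H^2), \qquad \beta \mapsto 0. \]
The grading by degree minus $2n$ and the Hodge grading both belong to $\so(\tH_\C)$. Since $X$ has no odd cohomology, the action integrates to $\SO(\tH_\C)$. The subgroup $\SO(H^2(X,\C))$ acts by ring automorphisms and fixes the Chern classes.

Let $\sigma$ be the symplectic form.

\begin{lem} \label{rotate}
There is an element of $\SO(\tH_\C)$ that takes $\tH^{1,1}$ to $H^2(X,\C)$ and conjugates the action of $\HH^k(X)$ into cup product with $H^k(X,\C)$, for all $k$. In particular $\HH^2(X)$ acts as $\bar\sigma \wedge \tH^{1,1} \subset \so(\tH_\C)$.
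\end{lem}
\begin{proof}
Wedging with $\sigma$ and contracting with $\sigma^{-1}$ generate a copy of $\ssl_2$ in $\so(\tH_\C)$ \cite{verb,tael}, which already acts on the sheaf $\Omega^*_X$. Its Weyl element conjugates contraction with a vector field into wedging with the corresponding 1-form, up to sign. It takes $H^{p,q}$ to $H^{2n-p,q}$, so it conjugates the grading by $q-p$ into the grading by $p+q-2n$.
\end{proof}

\subsection{The stabilizer of \texorpdfstring{$W$}{W}}

\begin{prop} \label{stabilizer} \
\begin{enumerate}
\renewcommand \labelenumi {(\alph{enumi})}
\item The stabilizer of $W$ in $\so(\tH)$ is $\so(\lambda^\perp)$, where $\lambda \in \tH$ is a Hodge class with $\lambda^2 < 0$. There is an isometry
\[ \varphi\colon L_\A \otimes \C \to \lambda^\perp_\C, \]
unique up to sign, such that $F^h \varphi^{-1}$ is $\so(\lambda^\perp)$-equivariant. It preserves the Hodge decompositions.
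\item Let $\xi \in \HH^2(X)$ act as $\bar\sigma \wedge \lambda$. Then
\[ \HH^*(X) \cdot W = W + \xi W + \dotsb + \xi^{n-1} W. \]
\end{enumerate}
\end{prop}
\begin{proof}
Let $\mathfrak s \subset \so(\tH_\C)$ be the stabilizer, which is defined over $\Q$, and let
\[ N = \{ a \in \tH^{1,1} : \bar\sigma \wedge a \in \mathfrak s \}. \]
By \eqref{transfer}, a class $x \in \HH^2(X)$ stabilizes $W$ if the coefficient of $h$ in $x_F$ vanishes. So $N$ has codimension at most 1. If $a \in N$ and $b \in \bar N$ then $\mathfrak s$ contains $[[\bar\sigma \wedge a, \sigma \wedge b], \bar\sigma \wedge a]$, which is a non-zero multiple of
\[ \bar\sigma \wedge \big( 2(a,b)\,a - (a,a)\,b \big). \]
Taking $a$ non-isotropic, we find that $\bar N = N$. Thus $\mathfrak s$ contains the algebra generated by $\sigma \wedge N$ and $\bar\sigma \wedge N$, which is $\wedge^2(\C\sigma \oplus N \oplus \C\bar\sigma)$. This algebra contains the Hodge grading, so it acts non-trivially on $W$. Since $\so_{25}$ has no non-trivial representation of dimension 24, we see that $\mathfrak s$ is a proper subalgebra, and $\C\sigma \oplus N \oplus \C\bar\sigma = \lambda^\perp$ for a real class $\lambda \ne 0$ of type $(1,1)$.

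Suppose that $\lambda^2 = 0$. Then $\wedge^2 \lambda^\perp = \so_{23} \ltimes \mathfrak n$, where $\mathfrak n = \lambda \wedge \lambda^\perp \cong \C^{23}$ is the nilradical of a parabolic subalgebra. As a representation of $\so_{23}$ we must have $W = \C^{23} \oplus \C$. The only copy of $\C^{23}$ in $\so(W)$ is not abelian, so $\mathfrak n$ kills $W$. In a non-trivial irreducible representation of $\so(\tH_\C)$, the vectors killed by $\mathfrak n$ lie in the image of $\mathfrak n$, so they are orthogonal to all vectors killed by $\mathfrak n$. As $\chi$ is non-degenerate on $W$, the projection of $W$ to the invariants of $\so(\tH_\C)$ is therefore injective. This is impossible because the Hodge grading of $W$ is non-trivial.

So $\lambda^2 \ne 0$. Then $\so(\lambda^\perp)$ is a maximal subalgebra, hence equals $\mathfrak s$, and we can take $\lambda$ rational. The only non-trivial 24-dimensional representation of $\so_{24}$ is the standard one, which gives $\varphi$. It preserves the Hodge decompositions because the Hodge grading lies in $\mathfrak s$. A multiple of $\varphi$ is real, and $\tH$ has signature $(4,21)$, so $\lambda^\perp$ has signature $(4,20)$ and $\lambda^2 < 0$.

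Finally, $\lambda \notin N$, so the coefficient of $h$ in $\xi_F$ is non-zero. Thus we can replace $h$ by $\xi_F$ in \eqref{basis}, and (b) follows from \eqref{transfer}.
\end{proof}

The first two paragraphs of this proof apply to any hyperk\"ahler variety $X$. If $b_2(X) \ge 24$ they lead to a contradiction whether or not $\lambda$ is isotropic. So a hyperk\"ahler variety that receives a $\P$-functor from $\A$ has $b_2 \le 23$.

\section{Hilbert scheme calculation} \label{hilb_calc}

In this section $S$ is a K3 surface containing a smooth rational curve $C$, we let $X = S^{[n]}$, and cohomology has complex coefficients. Let $Z \subset S \times X$ be the universal subscheme and let $\delta = c_1(\O_S^{[n]})$, so $H^2(X) = H^2(S) \oplus \C\delta$ and $(\delta,\delta) = 2-2n$. We prove the following:

\begin{thm} \label{hilb_thm}
Let $\lambda \in H^2(X)$ be non-isotropic. Let $W \subset H^*(X)$ be a copy of the standard representation of $\so(\lambda^\perp) \subset \so(\tH_\C)$, and suppose that
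\begin{equation} \label{ideal}
H^*(X) \cdot W = W + \lambda W + \dotsb + \lambda^{n-1} W.
\end{equation}
Then there is an element of $\SO(H^2(X))$ that takes $\C\lambda$ to $\C\delta$ and $W$ to $\q_n(H^*(S))$.
\end{thm}

In \S\ref{nakajima} we recall how classes of low degree act in Nakajima's basis. In \S\ref{frame} we use $\SO(H^2(X))$ to make one of these classes act trivially. In \S\ref{eliminate} we see that this removes almost all of Nakajima's variables, and in \S\ref{main_calc} we solve the equations that remain.

\subsection{Nakajima operators} \label{nakajima}

By Nakajima and Grojnowski, $\bigoplus_m H^*(S^{[m]})$ is the polynomial ring on symbols $\q_k(b)$, where $k \ge 1$ and the symbol is linear in $b \in H^*(S)$ \cite{nak}. We give $\q_k(b)$ weight $k$, so $H^*(X)$ is the part of weight $n$. The symbol $\q_k(b)$ contributes $\deg b - 2$ to the degree minus $2n$. To keep the two multiplications apart we write cup product with a dot whenever these symbols are in use.

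For $b \in H^*(S)$ and $i = 0,1$, let
\[ G_i(b) = \pi_{X*}\big(\ch_{i+2}(\O_Z)\, \pi_S^* b\big). \]
Thus $G_0$ is the inclusion $H^2(S) \subset H^2(X)$ on classes of degree 2, and $G_1(1) = \delta$. We put $\tau = G_0(\pt)$, the class of the subschemes that meet a given point. The formulas of Lehn \cite{lehn} and Li, Qin, and Wang \cite{lqw}, with signs as in \cite{ob_lie}, say the following.
\begin{itemize}
\item Cup product with $G_0(b)$ is the derivation
\[ \q_k(c) \mapsto k\,\q_k(bc). \]
\item Cup product with $G_1(b)$ acts on a monomial as the sum of all ways of splitting one factor or joining two, by the rules
\[ \q_k(c) \mapsto \frac k2 \sum_{i+j=k} \q_i\q_j(\Delta_*(bc)), \qquad
\q_i(c)\,\q_j(c') \mapsto -ij\,\q_{i+j}(bcc'), \]
where $\Delta\colon S \to S \times S$ is the diagonal.
\end{itemize}
We abbreviate $t_k = \q_k(\pt)$. By the first rule, $\so(\delta^\perp)$ acts by derivations, and each $\q_k(H^*(S))$ is a copy of its standard representation via
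\begin{equation} \label{standard}
\alpha \mapsto \tfrac1k \q_k(1), \qquad x \mapsto \q_k(x), \qquad \beta \mapsto k\,t_k.
\end{equation}

If $n=2$ then $H^*(X)$ is the traceless part of $\Sym^2 \tH_\C$. This contains the standard representation of $\so(\lambda^\perp)$ only once, so Theorem \ref{hilb_thm} is clear. For the rest of the proof we assume that $n \ge 3$.

\subsection{Moving \texorpdfstring{$\delta$}{delta}} \label{frame}

Let $V = \lambda^\perp \cap H^2(X)$. We can write
\[ W = \C\zeta \oplus V\zeta \oplus \C\omega, \]
where $\zeta \in H^{2n-2}$ and $\omega \in H^{2n+2}$ satisfy $xy\zeta = (x,y)\,\omega$ and $x\omega = 0$ for $x,y \in V$. The classes $\zeta$ and $\omega$ are fixed by $\SO(V)$. The non-zero ideal \eqref{ideal} contains $H^{4n}(X)$, so $\lambda^{n-1}\omega \ne 0$. In this subsection and the next two, powers of $\lambda$ are cup powers.

By \eqref{ideal}, for any $y \in H^4(X)$ we have
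\begin{equation} \label{degree_four}
y\zeta = \rho(y)\,\lambda^2\zeta + \lambda z \zeta + c\,\omega
\end{equation}
with $\rho(y), c \in \C$ and $z \in V$. Multiplying by the square of a non-isotropic element of $V$ gives
\[ y\omega = \rho(y)\,\lambda^2\omega. \]
So $\rho$ is a well-defined, $\SO(V)$-invariant linear form on $H^4(X)$. For $x \in H^2(X)$ we have $\rho(x^2) = (\lambda,x)^2/(\lambda,\lambda)^2$.

We want to arrange that $\rho(\tau) = 0$, so we need to know how $\tau$ moves under $\SO(H^2(X))$. Let $v = (1,0,1-n) \in H^*(S)$, and for $y \in H^*(S)$ put
\[ \kappa(y) = \pi_{X*}\big(\ch(\I_Z)\, \pi_S^*(y^\vee \sqrt{\td_S})\big)\, e^{-\delta/(2n-2)}. \]
Write $\kappa_i(y)$ for the part in $H^{2i}(X)$. Then $\kappa_0(y) = -(v,y)$, we have $\kappa_1(v) = 0$, and $\kappa_1$ restricts to Mukai's isometry $v^\perp \to H^2(X)$. Markman has shown that $\kappa$ is equivariant for $\SO(v^\perp) = \SO(H^2(X))$. More precisely, he shows that it is equivariant for the monodromy action of an arithmetic subgroup, which on a subgroup of finite index is the action of \S\ref{llv} \cite[Thm.~1.6 and Lem.~4.13]{mar_mon}; and such a subgroup is Zariski dense.

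The group $\SO(v^\perp)$ acts transitively on the affine quadric
\[ E = \{ e \in H^*(S) : (e,e) = 0,\ \kappa_0(e) = 1 \}, \]
which contains $\pt$. For $e \in E$ put
\[ \delta_e = (2-2n)\,\kappa_1(e), \qquad \tau_e = \tfrac12 \kappa_1(e)^2 - \kappa_2(e). \]
These depend equivariantly on $e$, and $e$ is determined by $\delta_e$. We have $\delta_\pt = \delta$, and $\tau_\pt = \tau$ because $\tau$ is the second Chern class of $\I_Z|_{\pt \times X}$.

\begin{lem} \label{good_frame}
After applying an element of $\SO(H^2(X))$ to $\lambda$ and $W$, we may assume that $\rho(\tau) = 0$, and that the component $u$ of $\lambda$ in $H^2(S)$ is either zero or non-isotropic.
\end{lem}
\begin{proof}
The function $e \mapsto \rho(\tau_e)$ is a polynomial of degree 2 whose quadratic part has rank 1, so it is not constant on $E$. A nowhere vanishing regular function on a connected semisimple group is constant, so $\rho(\tau_e) = 0$ for some $e$.

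Write $\delta_e = c\lambda + y$ with $y \in V$. If $y$ is not isotropic, then neither is the projection of $\lambda$ to $\delta_e^\perp$. If $y$ is isotropic, then 0 is in the closure of its $\SO(V)$-orbit. Since $\rho$ is $\SO(V)$-invariant we may then take $y = 0$. In either case we finish by moving $e$ to $\pt$.
\end{proof}

\subsection{Eliminating variables} \label{eliminate}

Assume the conclusion of Lemma \ref{good_frame}. Let $V' = u^\perp \cap H^2(S)$, a non-degenerate subspace of $V$. Choose $a \in V'$ with $(a,a) = 1$, and put
\[ w = a\zeta \in H^{2n}(X), \qquad a_k = \q_k(a), \qquad p_k = \q_k(u). \]
If $y \in H^4(X)$ is fixed by $\SO(V')$, then in \eqref{degree_four} we can take $z$ to be fixed as well, hence orthogonal to $a$. Multiplying by $a$ gives
\begin{equation} \label{on_w}
y w = \rho(y)\,\lambda^2 w.
\end{equation}
In particular $\tau w = 0$.

\begin{lem} \label{few_variables}
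There are polynomials $P_k$ in $p_1, p_2, \dotsc$, of weight $n-k$, such that
\[ \zeta = \sum_k \tfrac1k \q_k(1) P_k, \qquad w = \sum_k a_k P_k, \qquad \omega = \sum_k k\,t_k P_k. \]
\end{lem}
\begin{proof}
Let $x \in V'$ be orthogonal to $a$, with $(x,x) = 1$. For $1 \le k \le n$ let $E_k$ be the span of $\q_k(1)$, $\q_k(x)$, and $t_k$. Using \eqref{standard} we identify each $E_k$ with $\langle \alpha, x, \beta \rangle$. The Lie algebra
\[ \bigoplus_{k=1}^n \ssl(E_k) = \ssl_3 \otimes \C^n \]
acts on $H^*(X)$ by derivations that kill $\q_k(b)$ for $b \in x^\perp \cap H^2(S)$. We claim that all of it kills $w$.

Write $\ssl_3 = \so_3 \oplus \mathfrak p$, where $\mathfrak p$ is the irreducible representation of dimension 5, and let $\nu \in \so_3$ be the map $\alpha \mapsto x \mapsto \beta \mapsto 0$. Cup product with $x$ is $\nu \otimes 1$. It kills $w$, and $w$ has middle degree, so $\so_3 \otimes 1$ kills $w$. Cup product with $\tau$ sends $\frac1k\q_k(1)$ to $t_k$, so it is $\nu^2 \otimes s$, where
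\[ s = (1, \tfrac12, \dotsc, \tfrac1n). \]
Since $\nu^2 \in \mathfrak p$, we find that $w$ is killed by $\mathfrak p \otimes s$, and hence by $[\mathfrak p,\mathfrak p] \otimes s^2 = \so_3 \otimes s^2$. The entries of $s^2$ are distinct, so it generates the algebra $\C^n$. Further brackets therefore give $\so_3 \otimes \C^n$ and then $\mathfrak p \otimes \C^n$, which proves the claim.

The only invariants of $\ssl(E_k)$ in $\Sym^* E_k$ are the constants, so $w$ does not involve the variables in $E_k$. Letting $x$ run through an orthonormal basis of $a^\perp \cap V'$, we see that $w$ is a polynomial in the $a_k$ and $p_k$.

By $\SO(V')$-equivariance, the same polynomial works for every unit vector $a \in V'$. Its part of degree $m$ in the $a_k$ must depend linearly on $a$, because $w$ does. Substituting $\q_k(b) \mapsto c_k\,(b,y)$ for $b \in V'$, with general $c_k \in \C$ and $y \in V'$, we see that this part vanishes unless $(a,y)^m$ agrees with a linear function of $a$ on the unit sphere. That happens only for $m=1$.

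This gives the formula for $w$. The other two follow by applying the $\ssl_2$ attached to $a$ and using \eqref{standard}.
\end{proof}

If $u = 0$ then the $P_k$ are constants, so only $P_n$ is non-zero and $W = \q_n(H^*(S))$. This proves Theorem \ref{hilb_thm} in that case.

\subsection{Main calculation} \label{main_calc}

Now suppose that $u$ is non-isotropic, and scale $\lambda$ so that $(u,u) = -2$. We will determine $\omega$, and use the answer to return to the case $u=0$. Write $D_k = k\,\partial/\partial p_k$, and let $P_k = 0$ for $k > n$.

Both $u$ and $\delta$ are orthogonal to $a$, so they act on $w$ as multiples of $\lambda$, and for $u$ the multiple is non-zero. We have
\begin{align*}
u \cdot w &= -2 \sum_{i,j} a_i t_j\, D_j P_i, &
u \cdot u \cdot w &= 4 \sum_{i,j,k} a_k t_i t_j\, D_i D_j P_k.
\end{align*}
We compare these with three other products.

\paragraph{Multiplication by $G_1(a)$.} Since $au = 0$ in $H^*(S)$, the only contribution to $G_1(a) \cdot \zeta$ comes from splitting $\q_k(1)$:
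\begin{equation} \label{G1a}
G_1(a) \cdot \zeta = \sum_{i,j} a_i t_j\, P_{i+j}.
\end{equation}
The map $a \mapsto G_1(a) \cdot \zeta$ is linear and $\SO(V')$-equivariant, and it takes values in the space $\C\lambda^2\zeta + \lambda V\zeta + \C\omega$. The only non-trivial summand of that space is $\lambda V'\zeta$. So \eqref{G1a} is a multiple of $\lambda w$, and there is a constant $\gamma$ with
\begin{equation} \label{eq1}
P_{i+j} = \gamma\, D_j P_i \qquad \text{for all } i,j \ge 1.
\end{equation}

\paragraph{Multiplication by $G_1(u)$.} The only contribution comes from splitting $p_k$:
\[ G_1(u) \cdot w = -\sum_{i,j,k} a_k t_i t_j\, D_{i+j} P_k. \]
By \eqref{on_w} this is a multiple of $u \cdot u \cdot w$. So there is a constant $\theta$ with
\begin{equation} \label{eq2}
D_{i+j} P_1 = \theta\, D_i D_j P_1 \qquad \text{for all } i,j \ge 1.
\end{equation}

\paragraph{Multiplication by $\delta$.} Here we can split $a_k$, split $p_k$, or join $p_i$ and $p_j$. The result is a multiple of $u \cdot w$. Taking the coefficient of $a_1 t_m$, we get a constant $c$ with
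\begin{equation} \label{eq3}
(m+1) P_{m+1} + \sum_{i \ge 1} p_i D_{i+m} P_1 + \sum_{i+j=m} D_i D_j P_1 = c\, D_m P_1
\end{equation}
for all $m \ge 1$.\footnote{Without its first term, this is the equation for a singular vector in a Fock representation of the Virasoro algebra, as in \cite{segal}.}

\bigskip
Now we solve these equations. By \eqref{eq1} we have $P_1 \ne 0$. For a partition $\mu$ of length $l(\mu)$, let $p_\mu$ and $D_\mu$ be the corresponding products, and let $z_\mu = D_\mu p_\mu$. Put
\[ f_N = \sum_{|\mu| = N} \theta^{N - l(\mu)}\, p_\mu / z_\mu, \]
so that
\[ D_m f_N = \theta^{m-1} f_{N-m}, \qquad \sum_i p_i D_{i+m} f_N = \theta^m (N-m) f_{N-m}. \]
By \eqref{eq2} we have $D_\mu P_1 = \theta^{n-1-l(\mu)} D_1^{n-1} P_1$ whenever $|\mu| = n-1$. So after scaling $\zeta$ we have $P_1 = f_{n-1}$, and then \eqref{eq1} gives $P_{m+1} = \gamma\theta^{m-1} f_{n-1-m}$.

Because $n \ge 3$, the polynomials $f_{n-2}$ and $f_{n-3}$ are non-zero. Equation \eqref{eq3} with $m=1$ and $m=2$, and equation \eqref{eq1} with $(i,j) = (2,1)$, now read
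\begin{align*}
2\gamma + (n-2)\theta &= c, \\
3\gamma\theta + (n-3)\theta^2 + 1 &= c\theta, \\
\gamma\theta &= \gamma^2.
\end{align*}
The first two give $\theta(\theta - \gamma) = 1$, so by the third $\gamma = 0$ and $\theta = \pm 1$. Changing the sign of $\lambda$ changes the sign of $\theta$, so we may take $\theta = -1$. Using $\SO(H^2(S))$ we may also take $u = [C]$. Then
\[ \sum_N f_N = \exp\Big( \sum_k \frac{(-1)^{k-1}}{k}\, \q_k([C]) \Big), \]
which is the generating series for the classes of $C^{[N]} \subset S^{[N]}$ \cite[Ch.~9]{nak}. We conclude that $\omega = t_1 f_{n-1}$ is the class of
\[ \Pi = \{ x_0 \cup \xi : \xi \in C^{[n-1]} \} \cong \P^{n-1}, \]
where $x_0 \in S \setminus C$ is a fixed point.

On $S \times \Pi$ there is an exact sequence
\[ 0 \to \I_{x_0}(-C) \boxtimes \O_\Pi \to \I_Z|_{S \times \Pi} \to \O_C(1-n) \boxtimes \O_\Pi(-1) \to 0. \]
Let $v_0 = v(\I_{x_0}(-C)) = (1,-C,-1)$, so $(v_0,v_0) = 0$ and $(v_0,v) = n$. Then $e = -v_0/n$ lies in $E$. The first term of the sequence contributes nothing to $\kappa(e)|_\Pi$, which is therefore the exponential of a class of degree 2. So $\tau_e|_\Pi = 0$, and hence $\rho(\tau_e) = 0$.

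The same sequence shows that for $y \in v^\perp$, the degree of $\kappa_1(y)$ on $\Pi$ is $-(v_0,y)$. So the hyperplane $V$, which is the annihilator of $\omega$ in $H^2(X)$, is orthogonal to $\delta_e$. That is, $\lambda$ is a multiple of $\delta_e$. Moving $e$ to $\pt$, we arrive at the case $\rho(\tau) = 0$ and $u = 0$, which we have already treated. This proves Theorem \ref{hilb_thm}. \qed

\subsection{The sign of \texorpdfstring{$\lambda$}{lambda}}

We will need to know that $W$ distinguishes $\lambda$ from $-\lambda$.

\begin{lem} \label{sign}
If $n \ge 3$, then no $g \in \SO(\tH_\C)$ with $g\delta = -\delta$ preserves $\q_n(H^*(S))$.
\end{lem}
\begin{proof}
Since $\SO(\delta^\perp)$ preserves this space, we may assume that $g \in \SO(H^2(X))$. If $g$ preserves it too, then $g$ rescales $\zeta = \frac1n \q_n(1)$. For $a \in H^2(S)$ we have
\begin{align*}
G_1(a) \cdot \zeta &= \sum_{i+j=n} \q_i(a)\, t_j, &
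\delta \cdot a \cdot \zeta &= n \sum_{i+j=n} \q_i(a)\, t_j.
\end{align*}
Moreover $\kappa_1(a) = a$ and $\kappa_2(a) = G_1(a) - \delta a/(2n-2)$. Thus
\[ \kappa_2(a) \cdot \zeta = \Big( \frac1n - \frac1{2n-2} \Big)\, \delta \cdot a \cdot \zeta \qquad \text{for all } a \in H^2(S). \]
Applying $g$ gives the same identity with the opposite sign. But for $n \ge 3$ and $a \ne 0$ the right-hand side is non-zero.
\end{proof}

\section{Lattice calculation} \label{lattice_calc}

We return to the setting of Theorem \ref{uniqueness}, and identify the cohomology and topological K-theory of $X$ with those of $S_0^{[n]}$. By Lemma \ref{rotate} and Proposition \ref{stabilizer}, a translate of $W$ under $\SO(\tH_\C)$ satisfies the hypotheses of Theorem \ref{hilb_thm}. The same is true of the image $W_0$ of $F_0^h$. So $W = gW_0$ for some $g \in \SO(\tH_\C)$. Since $F^h$ and $gF_0^h$ have the same image and both multiply the Euler pairing by $n$, they differ by an isometry. This proves Theorem \ref{uniqueness}(a).

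For part (b) we evaluate $R^h$ on a large supply of integral classes.

\subsection{A formula for the adjoint}

Let
\[ m_0 = \alpha + \tfrac{n+3}4\, \beta, \qquad m_0^2 = -\tfrac{n+3}2. \]
The class $v(\O_X) = \sqrt{\td_X}$ is fixed by $\SO(m_0^\perp)$ \cite{mar_modular,beck_atomic}. So on the quadric $\{ m \in \tH_\C : m^2 = m_0^2 \}$ there is a unique $\SO(\tH_\C)$-equivariant map
\[ m \mapsto v_m \in H^*(X,\C) \]
with $v_{m_0} = v(\O_X)$. The element that negates $\alpha$ and $\beta$ and fixes $H^2$ acts on $H^{2k}(X)$ by $(-1)^{n-k}$, so
\begin{equation} \label{parity}
v_{-m} = (-1)^n v_m.
\end{equation}

\begin{prop} \label{adjoint}
There are a class $\ell \in \C\lambda$ with $\ell^2 = -n^2/(2n-2)$ and a choice of the sign of $\varphi$ such that
\begin{equation} \label{adjoint_formula}
\varphi(R^h v_m) = \binom{(\ell,m) + \frac{n-2}2}{n-1} \pr(m)
\end{equation}
for all $m$, where $\pr$ is the orthogonal projection to $\lambda^\perp$. If $n \ge 3$ then $\ell$ is rational.
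\end{prop}
\begin{proof}
First take $F = F_0$. The left-hand side of \eqref{adjoint_formula} is an $\SO(\lambda^\perp)$-equivariant regular map from the quadric to $\lambda^\perp$. By the first fundamental theorem of invariant theory it equals $B((\lambda,m)) \pr(m)$ for some polynomial $B$. By \eqref{parity} we have $B(-y) = (-1)^{n-1} B(y)$.

The map $F_0^h$ is $\SO(H^2(S_0))$-equivariant, because $\kappa$ is. So $\lambda$ is orthogonal to $H^2(S_0)$, and $\varphi$ restricts to $\pm\id$ on $H^2(S_0)$.

Let $D$ be a topological line bundle on $S_0$, and let $D_n$ be the line bundle on $S_0^{[n]}$ with the same first Chern class. By \cite{egl,scala} we have
\begin{align*}
\chi(D_n) &= \binom{\chi(D)+n-1}{n}, \\
\chi(D_n \otimes A^{[n]}) &= \binom{\chi(D)+n-2}{n-1} \chi(D \otimes A).
\end{align*}
In K-theory $F_0 A = \chi(A)\,\O - A^{[n]}$, and $\chi(D) = \frac12 D^2 + 2$, so
\begin{equation} \label{on_line_bundles}
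R_0^h\, v(D_n^{-1}) = \binom{\frac12 D^2 + n}{n-1} \Big( \frac{\frac12 D^2 + n + 1}{n}\, v(\O_{S_0}) - v(D^{-1}) \Big).
\end{equation}
On the other hand $v(D_n^{-1}) = v_m$, where $m = m_0 - D + \frac12 D^2 \beta$. Comparing the components in $H^2(S_0)$ gives
\[ B\big( (\lambda,m_0) + \tfrac12 D^2\, (\lambda,\beta) \big) = \pm \binom{\frac12 D^2 + n}{n-1}. \]
Hence $(\lambda,\beta) \ne 0$. Scale $\lambda$ so that $(\lambda,\beta) = 1$, and call the resulting rational class $\ell_0$. The roots of $B$ are then $n-1$ numbers spaced one apart, and they are symmetric about 0. So
\[ B(y) = \pm\binom{y + \frac{n-2}2}{n-1}, \qquad (\ell_0,m_0) = \frac{n+2}2, \]
and we absorb the sign into $\varphi$.

Taking $D = 0$ in \eqref{on_line_bundles} gives $R_0^h\, v(\O_X) = v(\O_{S_0})$, whose square is $-2$. Therefore
\[ -2 = n^2 \pr(m_0)^2 = n^2 \Big( -\frac{n+3}2 - \frac{(n+2)^2}{4\,\ell_0^2} \Big). \]
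Since $n^3 + 3n^2 - 4 = (n-1)(n+2)^2$, this says that $\ell_0^2 = -n^2/(2n-2)$.

For general $F$ we have $F^h = g F_0^h g'$, so \eqref{adjoint_formula} holds with $\ell = g\ell_0$. Let $\tilde g$ be the conjugate of $g$ by any field automorphism of $\C$. Since $W$ and $W_0$ are rational, $g^{-1}\tilde g$ preserves $W_0$, hence takes $\ell_0$ to $\pm\ell_0$. If $n \ge 3$ then the sign is $+$ by Lemma \ref{sign}, so $\ell$ is rational.
\end{proof}

\subsection{Integral classes} \label{integral}

Let $e^x \in \SO(\tH)$ be the exponential of cup product with $x \in H^2$. Beckmann's lattice \cite{beck} is
\[ \Lambda = e^{\delta/2}\big( \Z\alpha \oplus H^2(X,\Z) \oplus \Z\beta \big). \]
It does not depend on the identification with $S_0^{[n]}$, and it meets $H^2(X,\Q)$ in $H^2(X,\Z)$, so its transcendental part is $T(X)$. If we put $\tilde\alpha = e^{\delta/2}\alpha$ and $\tilde\delta = e^{\delta/2}\delta$, then
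\[ \Lambda = \Lambda_0 \oplus \Z\tilde\delta, \qquad \Lambda_0 = \Z\tilde\alpha \oplus H^2(S_0,\Z) \oplus \Z\beta. \]
The lattice $\Lambda_0$ is even and unimodular of signature $(4,20)$, and
\[ m_0 = \tilde\alpha + \beta - \tfrac12\tilde\delta \in \Lambda^\vee. \]
Let $\Sigma$ be the set of $m \in m_0 + \Lambda$ that have $m^2 = m_0^2$ and are primitive in $\Lambda^\vee$.

\begin{lem} \label{K_top}
If $m \in \Sigma$ then $v_m$ is the Mukai vector of a class in topological K-theory. In particular $R^h v_m \in L_\A$.
\end{lem}
\begin{proof}
For $x \in H^2(X,\Z)$, the operator $e^x$ is tensoring with a line bundle, so it preserves topological K-theory. These are the Eichler transvections of $\Lambda$ attached to $\beta$. The spherical twist around $\O_{S_0}$ induces an autoequivalence of $D^b(S_0^{[n]})$. This normalizes $\so(\tH)$ \cite{tael}, and up to sign it acts on $\tH$ as the reflection in $\tilde\alpha + \beta$ \cite[Thm.~7.4]{beck}. Conjugating by it, we see that the Eichler transvections attached to $\tilde\alpha$ preserve topological K-theory too. By Eichler's criterion \cite[Prop.~3.3]{ghs}, the group generated by these two families acts transitively on $\Sigma$.
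\end{proof}

\subsection{Proof of Theorem \ref{uniqueness}(b)}

Write $\ell = tr$, where $r \in \Lambda^\vee$ is primitive and $t \in \C$, and write
\[ r = r_0 + \frac{b}{2n-2}\,\tilde\delta, \qquad r_0 \in \Lambda_0,\ b \in \Z. \]
Since $r^2 < 0$, the number
\begin{equation} \label{N}
N := -(2n-2)\,r^2 = b^2 - (2n-2)\,r_0^2
\end{equation}
is a positive integer, and $t^2 N = n^2$.

Because $r$ is primitive, for every $x \in \frac b2 + \Z$ the set
\[ \Lambda_x = \{ z \in m_0 + \Lambda : (r,z) = x \} \]
is a non-empty coset of $K := r^\perp \cap \Lambda$. Choose two orthogonal hyperbolic planes $U$ and $U'$ in $r_0^\perp \cap \Lambda_0$, and let $f_1, f_2$ be a standard basis of $U$. Every $z \in \Lambda_x$ has $z^2 \equiv m_0^2 \pmod 2$. So by replacing its component in $U$ with $f_1 + kf_2$ for a suitable $k \in \Z$, we get an element of $\Sigma$. That is,
\begin{equation} \label{adjust}
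\Lambda_x = (\Lambda_x \cap \Sigma) + U.
\end{equation}
Doing the same with $U'$, we find an $m \in \Lambda_x \cap \Sigma$ whose component in $U$ is zero. Then $m+f_1$ and $m+f_2$ lie in $\Lambda_x \cap \Sigma$ as well.

Put
\[ B_x = \binom{tx + \frac{n-2}2}{n-1}. \]
Applying \eqref{adjoint_formula} and Lemma \ref{K_top} to these three vectors gives
\begin{equation} \label{plane}
B_x f_1,\ B_x f_2 \in \varphi(L_\A),
\end{equation}
and pairing them gives $B_x^2 \in \Z$. So every $B_x$ is an algebraic integer, and so is the $(n-1)^\text{st}$ finite difference of $x \mapsto B_x$, which is $t^{n-1}$. Hence $t$ is an algebraic integer.

If $n \ge 3$ then $t$ is rational, so $t \in \Z$. If $n=2$ then $t^2 = 4/N$ is an integer and $N \equiv b^2 \pmod 4$, so $N$ is 1 or 4 and again $t \in \Z$. Choose the sign of $r$ so that $t > 0$, and put $d = n/t$. Then $d^2 = N$, so $d$ is an integer dividing $n$, and $r^2 = -d^2/(2n-2)$.

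By \eqref{N} we have $d \equiv b \pmod 2$, so we can take $x = d/2$. Then
\[ B_x = \binom{n-1}{n-1} = 1. \]
By \eqref{plane}, the lattice $\varphi(L_\A)$ contains $U$. By \eqref{adjoint_formula} and \eqref{adjust}, it therefore contains
\[ \pr(z) = z + \frac{n-1}{d}\, r \]
for every $z \in \Lambda_{d/2}$. Taking differences, we see that it contains $K$.

Now $L_\A$ is unimodular, and the discriminant of $K$ has absolute value $|r^2| \cdot (2n-2) = d^2$. So $K$ has index $d$ in $\varphi(L_\A)$. If $k \pr(z) \in K$ then $k(n-1)r/d \in \Lambda^\vee$. As $r$ is primitive and $d$ is prime to $n-1$, this forces $d \mid k$. So the quotient is cyclic.

Since $\varphi$ preserves Hodge decompositions, intersecting with $T(X) \otimes \Q$ gives an embedding $T(\A)/T(X) \hookrightarrow \Z/d$. \qed

\subsection{Proof of Theorem \ref{converse}}

Markman attaches to $X$ an even unimodular lattice $M$ of signature $(4,20)$, with a Hodge structure and a primitive Hodge class $v$ such that $v^\perp = H^2(X,\Z)$. The pair $(M,\pm v)$ determines $X$ up to birational equivalence \cite[Cor.~9.9]{mar_survey}. Suppose that $M$ is Hodge isometric to the Mukai lattice of a twisted K3 surface $(S',\eta)$. Then $X$ is birational to a moduli space of stable twisted sheaves on $(S',\eta)$ \cite[Prop.~4.1]{huy}, and hence is isomorphic to a moduli space of Bridgeland-stable objects in $D^b(S',\eta)$ \cite[Thm.~1.2]{bm}. So we need to find such an isometry.

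Write $T = T(X)$. By Theorem \ref{uniqueness}(b) there is a class $\eta_1 \in \Br(S) = \operatorname{Hom}(T(S),\Q/\Z)$, killed by $n$, whose kernel is $T$. Let $M_1$ be the Mukai lattice of $(S,\eta_1)$, and let $w_1 \in M_1$ be the class of a point. Then $M_1$ has transcendental lattice $T$, and the saturation of $T$ in $w_1^\perp/w_1$ is $T(S)$. We claim that $M$ contains a primitive isotropic Hodge class $w$ with the same property.

Let $A$ and $A_1$ be the orthogonal complements of $T$ in $M$ and $M_1$. They have the same signature and discriminant form. By \cite[Cor.~1.9.4 and Thm.~1.9.5]{nik}, for each prime $p$ there is an isometry $g_p\colon A_1 \otimes \Z_p \to A \otimes \Z_p$ that glues with the identity of $T$ to an isometry $M_1 \otimes \Z_p \to M \otimes \Z_p$. By the Hasse--Minkowski theorem we can identify $A_1 \otimes \Q$ with $A \otimes \Q$, and regard $g = (g_p)$ as a point of the orthogonal group over the finite ad\`eles.

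The stabilizer of the isotropic line $\Q w_1$ contains elements of every determinant and spinor norm. The space $A \otimes \Q$ is indefinite of dimension at least 3, so its spin group satisfies strong approximation \cite[\S104]{omeara}. We can therefore write
\[ g = k\,\gamma\,s, \]
where $s$ stabilizes the line through $w_1$, the isometry $\gamma$ is rational, and $k$ preserves every $A \otimes \Z_p$ and acts trivially on its discriminant group. Let $w$ generate $A \cap \Q\gamma w_1$. For each $p$, the isometry $k_p^{-1} g_p$ extends to an isometry $M_1 \otimes \Z_p \to M \otimes \Z_p$ that is the identity on $T$ and takes $\Z_p w_1$ to $\Z_p w$. This proves the claim.

By the surjectivity of the period map, $w^\perp/w = H^2(S',\Z)$ for a K3 surface $S'$. We have $T(S') \cong T(S)$, so $S'$ is projective and is a Fourier--Mukai partner of $S$ \cite{orlov}. Choose a hyperbolic plane in $M$ containing $w$. This identifies the lattice $M$ with $H^*(S',\Z)$ and $w$ with the class of a point. The sublattice $T \subset w^\perp$ becomes the graph of a linear form on its image in $H^2(S',\Z)$, and we can write this form as $(B,-)$ with $B \in H^2(S',\Q)$. So $M$ is the Mukai lattice of $S'$ twisted by $B$. The corresponding Brauer class $\eta$ has order $[T(S'):T]$, which divides $n$. \qed

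\end{document}
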